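# A short resolvent proof of the effective mass theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barletti and Ben Abdallah proved that the position density of an electron in a crystal of period $\varepsilon\to0$ converges to a sum of effective mass densities, one for each of infinitely many bands. We give a short, self-contained proof under weaker hypotheses. Its main step is to apply the Hamiltonian to two explicit time-independent functions and to use the fact that its resolvent is a contraction.

## 1. The theorem

Let $\Gamma\subset\mathbb R^d$ be a lattice and $\Gamma^*$ its reciprocal lattice. Let $\mathcal C$ and $\mathcal B$ be their fundamental parallelepipeds centred at $0$, so that $|\mathcal C||\mathcal B|=(2\pi)^d$. The torus $\mathbb T=\mathbb R^d/\Gamma$ carries the Lebesgue measure of $\mathcal C$. Norms of functions are $L^2$ norms, and inner products are linear in the second argument.

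Let $W\in L^\infty(\mathbb T)$ be real. The operator $A=-\frac12\Delta+W$, with domain $H^2(\mathbb T)$, has an orthonormal basis of real eigenfunctions $v_n$, with eigenvalues $E_1\le E_2\le\dots\to\infty$. The band function $E_n(k)$ is the $n$-th eigenvalue of $A(k)=A-ik\cdot\nabla+\frac12|k|^2$.

Call a function $a(x,z)$ on $\mathbb R^d\times\mathbb T$ *admissible* if it is bounded, continuous in $x$ and measurable in $z$. Write $a_\varepsilon(x)=a(x,x/\varepsilon)$. For a real admissible $V$, the Hamiltonian
$$H_\varepsilon=-\tfrac12\Delta+\varepsilon^{-2}W(x/\varepsilon)+V_\varepsilon$$
is self-adjoint on $H^2(\mathbb R^d)$.

The *envelope functions* of $\psi\in L^2(\mathbb R^d)$ are the unique $g_n\in L^2(\mathbb R^d)$ such that
$$\psi(x)=|\mathcal C|^{1/2}\sum_n g_n(x)\,v_n(x/\varepsilon),\qquad \operatorname{supp}\hat g_n\subset\mathcal B/\varepsilon .$$
Their existence and uniqueness are reproved in Lemma 1.

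Put $P_{nm}=\int_{\mathcal C}v_n\nabla v_m\,dz=-P_{mn}$. When $E_n$ is simple, define
$$Q_n=I-2\sum_{m\ne n}\frac{P_{nm}\otimes P_{mn}}{E_n-E_m},\qquad V_{nn}(x)=\int_{\mathcal C}V(x,z)\,v_n(z)^2\,dz,$$
$$L_n=-\tfrac12\operatorname{div}(Q_n\nabla)+V_{nn}.$$
The series converges by Bessel's inequality for $\nabla v_n$. The real symmetric matrix $Q_n$ is the inverse effective mass tensor, written $\mathbb M_n^{-1}$ in [4]. It need not be definite or invertible.

The operator $L_n$ is a real polynomial Fourier multiplier plus a bounded real potential. It is therefore self-adjoint on the domain of the multiplier, and it has the core
$$\mathcal S_0=\{g:\hat g\in C_c^\infty(\mathbb R^d)\}.$$

**Theorem.** *Let $V$ be real and admissible. Let $f_n^\varepsilon(t)$ be the envelope functions of $\psi^\varepsilon(t)=e^{-itH_\varepsilon}\psi^\varepsilon(0)$. Assume that $(f_n^\varepsilon(0))_n\to(f_n)_n$ in $\ell^2(\mathbb N;L^2(\mathbb R^d))$, and that $E_n$ is simple whenever $f_n\neq0$. Put $h_n(t)=e^{-itL_n}f_n$, with $h_n=0$ if $f_n=0$.*

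*Then, as $\varepsilon\to0$, uniformly for $t$ in bounded intervals,*
$$\sum_n\big\|f_n^\varepsilon(t)-e^{-itE_n/\varepsilon^2}h_n(t)\big\|^2\to0,\tag{1}$$
*and, for every bounded continuous function $\theta$,*
$$\int\theta(x)\,|\psi^\varepsilon(t,x)|^2\,dx\to\sum_n\int\theta(x)\,|h_n(t,x)|^2\,dx.\tag{2}$$
*Moreover, whenever $E_n$ is simple,*
$$Q_n=\nabla\otimes\nabla E_n(k)\big|_{k=0}.\tag{3}$$

The main theorem of Barletti and Ben Abdallah [4, Theorem 2.8] asserts (2) and (3). It assumes the same convergence of the data, together with the following:

- all the $E_n$ are simple;
- for some $\mu>0$, the initial envelopes are bounded in $\ell^2(\mathbb N;H^\mu)$, and $\operatorname{ess\,sup}_z\int(1+|k|)^\mu|\hat V(k,z)|\,dk<\infty$;
- $\theta$ and $\hat\theta$ are integrable.

By Fourier inversion, such a $V$ is admissible and such a $\theta$ is bounded and continuous. Taking $v_n$ real loses nothing, since a change of its phase only changes the phases of $f_n$ and $h_n$. So the theorem above contains theirs.

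## 2. Earlier proofs and what is new

**Earlier proofs.** Envelope functions go back to Luttinger and Kohn [12]. The proof in [4] rewrites the equation as an infinite system for the envelopes. It passes through a $k\cdot p$ model, its diagonalization and a coupled effective mass model, and then averages in time. Along the way it uses min–max bounds on the bands, propagation of Sobolev regularity, and regularization of the potential and the data.

The shortest earlier argument that I know for a potential $V(x,x/\varepsilon)$ is that of Allaire and Piatnitski [2], recalled in [3, §3]. It treats data concentrated on one Bloch eigenvalue. It consists of an energy estimate, two-scale compactness, two passages to the limit in a space-time weak formulation, uniqueness for the very weak limit equation, and an upgrade from weak to strong convergence. To obtain the theorem of [4] from it, one must still treat the envelope decomposition, the sum over bands and uniformity in time.

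Related theorems have been proved by other methods:

- Multiple-scale expansions [5, 15] use higher correctors and smooth coefficients.
- Wigner function methods [14, 7, 8] cover other classes of data. In [7, 8] they reach degenerate critical points and band crossings, for smooth potentials, through two-microlocal analysis.
- Floquet–Bloch theory gives error estimates for purely periodic operators, both for the resolvent near the edge of a gap [6] and for the evolution [9].

**What is new.** The contribution is the proof, whose centre is Lemma 2. That lemma obtains the limit of the resolvent of the full operator $H_\varepsilon-E_n/\varepsilon^2$, with $V$ included, from the product rule and the bound $\|(K-i)^{-1}\|\le1$ for self-adjoint $K$. This removes the main steps of the earlier proofs.

- Convergence is strong from the start. No energy estimate, subsequence, weak formulation or uniqueness theorem for weak solutions is needed.
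- The test functions are never evolved in time. No regularity has to be propagated, and $V$ is never differentiated or smoothed.
- The resolvent suppresses all other bands, by a one-line computation. This replaces the diagonalization and time averaging of [4], and the second corrector of the expansion method.

The weaker hypotheses come at no cost. In particular, unoccupied eigenvalues may be multiple, an extension only sketched in [4, §6]. I do not reprove the rates that [4] gives for its intermediate models; they are not part of its main theorem.

**Ideas taken from elsewhere.** The two test functions are the classical ones of [5, 2], without their time dependence. Perturbing test functions to find the limit of singular generators is an idea found in Kurtz [11]. Lemma 1(a) is the envelope decomposition of [12, 4], and Lemma 1(b) is a version of a standard fact about oscillating functions [1]. Section 3.3 is the usual proof of the Trotter–Kato theorem [10, Ch. IX, §2]; see [16, 13] for its use in homogenization. All these steps are proved below, and the proof of (1) and (2) uses no Floquet–Bloch theory or eigenvalue perturbation theory.

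## 3. Proof

We repeatedly use the following consequence of the triangle inequality.

> $(*)$ Let $X_\varepsilon$ be uniformly bounded linear operators. If $X_\varepsilon u\to0$ for all $u$ in a set with dense span, then $X_\varepsilon u\to0$ for every $u$, uniformly on relatively compact sets.

### 3.1. Envelope functions

Let $\mathcal H=L^2(\mathbb R^d\times\mathbb T)$, and write $(g\otimes u)(x,z)=g(x)u(z)$. Each $F\in\mathcal H$ is an orthogonal sum
$$F=\sum_nF_n\otimes v_n,\qquad F_n(x)=\langle v_n,F(x,\cdot)\rangle.$$
With $\hat F$ the unitary Fourier transform in $x$, define
$$\Pi_\varepsilon F(x,z)=(2\pi)^{-d/2}\int_{\mathcal B/\varepsilon}e^{ik\cdot x}\hat F(k,z)\,dk,\qquad J_\varepsilon F(x)=|\mathcal C|^{1/2}\,(\Pi_\varepsilon F)(x,x/\varepsilon).$$
The second formula makes sense because $\Pi_\varepsilon F$ is continuous in $x$ for almost every $z$. The $\Pi_\varepsilon$ are orthogonal projections that tend strongly to the identity. If $g\in\mathcal S_0$ and $\varepsilon$ is small, then $J_\varepsilon(g\otimes u)$ is just $|\mathcal C|^{1/2}g(x)u(x/\varepsilon)$.

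**Lemma 1.**

(a) *$J_\varepsilon$ maps $\Pi_\varepsilon\mathcal H$ unitarily onto $L^2(\mathbb R^d)$. Hence $\|J_\varepsilon\|=1$, $J_\varepsilon^*J_\varepsilon=\Pi_\varepsilon$, and the envelope functions of $\psi$ are the components of $J_\varepsilon^*\psi$.*

(b) *If $a$ is admissible, then $a_\varepsilon J_\varepsilon F-J_\varepsilon(aF)\to0$ for every $F\in\mathcal H$.*

*Proof.* Let $\Phi(x,z)$ be continuous in $x$ and measurable in $z\in\mathbb T$. Substituting $x=\varepsilon(\gamma+z)$ gives
$$|\mathcal C|\int_{\mathbb R^d}|\Phi(x,x/\varepsilon)|^2dx=\int_{\mathcal C}\Big[\varepsilon^d|\mathcal C|\sum_{\gamma\in\Gamma}|\Phi(\varepsilon\gamma+\varepsilon z,z)|^2\Big]dz.\tag{4}$$
The bracket is a Riemann sum for $\|\Phi(\cdot,z)\|^2$.

(a) For $\Phi=\Pi_\varepsilon F$, this Riemann sum is exact by Parseval's identity. Indeed, the numbers $(\varepsilon^d|\mathcal C|)^{1/2}\Phi(\varepsilon\gamma+\varepsilon z,z)$ are the coefficients of $\hat\Phi(\cdot,z)$ in the orthonormal basis
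$$|\mathcal B/\varepsilon|^{-1/2}e^{-i\varepsilon(\gamma+z)\cdot k},\qquad\gamma\in\Gamma,$$
of $L^2(\mathcal B/\varepsilon)$. Thus $\|J_\varepsilon F\|=\|\Pi_\varepsilon F\|$, and the range of $J_\varepsilon$ is closed.

Taking $F=g\otimes e^{i\eta\cdot z}$ with $\eta\in\Gamma^*$ shows that the range contains every $L^2$ function with Fourier support in $(\mathcal B+\eta)/\varepsilon$. These sets tile $\mathbb R^d$, so $J_\varepsilon$ is onto.

(b) Finite sums of products $g\otimes u$, with $g\in\mathcal S_0$ and $u\in L^2(\mathbb T)$, are dense in $\mathcal H$. Let $F$ and $G$ be such sums, and put $\Phi=aF-G$. Then
$$|\Phi(x,z)|^2\le(1+|x|)^{-d-1}w(z)\quad\text{for some }w\in L^1(\mathbb T).$$
So the Riemann sums in (4) converge for almost every $z$, and are at most $Cw(z)$ for $\varepsilon\le1$. Dominated convergence gives $\|a_\varepsilon J_\varepsilon F-J_\varepsilon G\|\to\|aF-G\|$. Hence
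$$\limsup_{\varepsilon\to0}\|a_\varepsilon J_\varepsilon F-J_\varepsilon(aF)\|\le2\|aF-G\|.$$
Let $G\to aF$, and extend to all $F$ by $(*)$. ∎

### 3.2. The resolvent

Fix $n$ with $E_n$ simple, and write $v,E,Q,L$ for $v_n,E_n,Q_n,L_n$. Since $v$ is real and periodic, $\langle v,\partial_\alpha v\rangle=0$ for $\alpha=1,\dots,d$. So the equation
$$(A-E)\chi_\alpha=\partial_\alpha v\tag{5}$$
has the solution $\chi_\alpha=\sum_{m\ne n}(E_m-E)^{-1}(P_{mn})_\alpha\,v_m\in H^2(\mathbb T)$. Inserting this series in $\langle v,\partial_\beta\chi_\alpha\rangle=-\langle\partial_\beta v,\chi_\alpha\rangle$ gives
$$Q_{\beta\alpha}=\delta_{\beta\alpha}+2\langle v,\partial_\beta\chi_\alpha\rangle.\tag{6}$$

Set
$$K_\varepsilon=H_\varepsilon-E/\varepsilon^2,\qquad R_\varepsilon=(K_\varepsilon-i)^{-1},\qquad R=(L-i)^{-1},\qquad j_\varepsilon g=J_\varepsilon(g\otimes v).$$
The last three operators have norm at most $1$.

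**Lemma 2.** *The operators $D_\varepsilon=R_\varepsilon j_\varepsilon-j_\varepsilon R$ tend strongly to $0$.*

*Proof.* Let $g\in\mathcal S_0$ and $u\in H^2(\mathbb T)$. For small $\varepsilon$, the function $J_\varepsilon(g\otimes u)$ is a Schwartz function times a periodic $H^2_{\rm loc}$ function, so it lies in $H^2(\mathbb R^d)$. The product rule gives, in $L^2(\mathbb R^d)$,
$$K_\varepsilon J_\varepsilon(g\otimes u)=J_\varepsilon\Big[\frac1{\varepsilon^{2}}\,g\otimes(A-E)u-\frac1\varepsilon\sum_\beta\partial_\beta g\otimes\partial_\beta u+\big(-\tfrac12\Delta_x+V\big)(g\otimes u)\Big]+o(1).\tag{7}$$
The only error comes from replacing $V_\varepsilon J_\varepsilon$ by $J_\varepsilon V$, using Lemma 1(b). We apply (7) twice.

*Step 1: the other bands.* For $m\ne n$, (7) gives
$$(K_\varepsilon-i)\,\varepsilon^2J_\varepsilon(g\otimes v_m)=(E_m-E)\,J_\varepsilon(g\otimes v_m)+O(\varepsilon).$$
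Apply the contraction $R_\varepsilon$. Since $E_m\neq E$, we get $R_\varepsilon J_\varepsilon(g\otimes v_m)\to0$. These products $g\otimes v_m$ span a dense subspace of $\{G\in\mathcal H:G_n=0\}$. By $(*)$,
$$R_\varepsilon J_\varepsilon G=R_\varepsilon j_\varepsilon G_n+o(1)\qquad\text{for every }G\in\mathcal H.\tag{8}$$

*Step 2: the band $n$.* Apply (7) to each term of
$$w_\varepsilon=J_\varepsilon\Big(g\otimes v+\varepsilon\sum_\alpha\partial_\alpha g\otimes\chi_\alpha\Big)=j_\varepsilon g+O(\varepsilon).$$
The term of order $\varepsilon^{-2}$ vanishes because $Av=Ev$. The terms of order $\varepsilon^{-1}$ cancel by (5). What remains is
$$(K_\varepsilon-i)w_\varepsilon=J_\varepsilon G+o(1),\qquad G=\big(-\tfrac12\Delta_x+V-i\big)(g\otimes v)-\sum_{\alpha,\beta}\partial_\beta\partial_\alpha g\otimes\partial_\beta\chi_\alpha .$$
By (6), $G_n=(L-i)g$. Applying $R_\varepsilon$ and using (8), we obtain
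$$j_\varepsilon g=R_\varepsilon j_\varepsilon(L-i)g+o(1).$$
This says that $D_\varepsilon(L-i)g\to0$. Since $\mathcal S_0$ is a core for $L$, the space $(L-i)\mathcal S_0$ is dense, and $(*)$ finishes the proof. ∎

### 3.3. The evolution of one band

Fix $T>0$. We claim that for every $f\in L^2(\mathbb R^d)$,
$$\sup_{|t|\le T}\big\|e^{-itK_\varepsilon}j_\varepsilon f-j_\varepsilon e^{-itL}f\big\|\to0.\tag{9}$$
The left side is at most $2\|f\|$. By density we may therefore assume that $f=Rg$ with $g\in\operatorname{Dom}L$.

Put $g(s)=e^{-isL}g$. Then
$$\frac d{ds}\,e^{isK_\varepsilon}R_\varepsilon j_\varepsilon g(s)=ie^{isK_\varepsilon}\big[j_\varepsilon-R_\varepsilon j_\varepsilon(L-i)\big]g(s)=-ie^{isK_\varepsilon}D_\varepsilon(L-i)g(s).$$
Integrate from $0$ to $t$, and use $R_\varepsilon j_\varepsilon g(s)=j_\varepsilon e^{-isL}f+D_\varepsilon g(s)$ at both endpoints. For $|t|\le T$, the norm in (9) is then at most
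$$\|D_\varepsilon g\|+\|D_\varepsilon g(t)\|+T\sup_{|s|\le T}\|D_\varepsilon(L-i)g(s)\|.$$
The curves $g(s)$ and $(L-i)g(s)=e^{-isL}(L-i)g$ are continuous, so they have compact images on $[-T,T]$. Lemma 2 and $(*)$ now give (9).

### 3.4. All bands: proof of (1) and (2)

Let
$$F=\sum_nf_n\otimes v_n,\qquad \Psi_\varepsilon(t)=\sum_ne^{-itE_n/\varepsilon^2}h_n(t)\otimes v_n.$$
In both sums, the tail $n>N$ has norm $r_N=(\sum_{n>N}\|f_n\|^2)^{1/2}$. This is independent of $t$ and $\varepsilon$, and tends to $0$ as $N\to\infty$. By Lemma 1(a) and unitarity,
$$\|\psi^\varepsilon(t)-J_\varepsilon\Psi_\varepsilon(t)\|\le\|J_\varepsilon^*\psi^\varepsilon(0)-F\|+2r_N+\sum_{n\le N}\big\|e^{-it(H_\varepsilon-E_n/\varepsilon^2)}J_\varepsilon(f_n\otimes v_n)-J_\varepsilon(h_n(t)\otimes v_n)\big\|.$$
The first term tends to $0$ by hypothesis. Each term of the finite sum is either zero or is covered by (9). Letting $\varepsilon\to0$ and then $N\to\infty$, we get
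$$\sup_{|t|\le T}\|\psi^\varepsilon(t)-J_\varepsilon\Psi_\varepsilon(t)\|\to0.\tag{10}$$

The set $\{\Psi_\varepsilon(t):\varepsilon>0,\ |t|\le T\}$ is relatively compact in $\mathcal H$. Indeed, the tails are uniformly small, and the sum of the first $N$ terms is a continuous function of $t\in[-T,T]$ and of $N$ phases on the unit circle.

Let $\theta$ be bounded and continuous. By Lemma 1,
$$J_\varepsilon^*\theta J_\varepsilon=J_\varepsilon^*(\theta J_\varepsilon-J_\varepsilon\theta)+\Pi_\varepsilon\theta\to\theta\quad\text{strongly on }\mathcal H.$$
So $(*)$ gives
$$\sup_{|t|\le T}\big\|(J_\varepsilon^*\theta J_\varepsilon-\theta)\Psi_\varepsilon(t)\big\|\to0.\tag{11}$$

With $\theta=1$, (10) and (11) show that $J_\varepsilon^*\psi^\varepsilon(t)-\Psi_\varepsilon(t)\to0$ uniformly for $|t|\le T$. This is (1). For general $\theta$ they show, with the same uniformity, that
$$\int\theta\,|\psi^\varepsilon|^2dx=\langle\Psi_\varepsilon,J_\varepsilon^*\theta J_\varepsilon\Psi_\varepsilon\rangle+o(1)=\langle\Psi_\varepsilon,\theta\Psi_\varepsilon\rangle+o(1)=\sum_n\int\theta\,|h_n|^2dx+o(1).$$
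The last equality holds because the $v_n$ are orthonormal and $\theta$ does not depend on $z$. This is (2).

### 3.5. The Hessian: proof of (3)

Only here do we use the standard fact that gives the right side of (3) its meaning [10, Ch. VII]. If $E=E_n$ is simple, then near $k=0$ the eigenvalue $E_n(k)$ is analytic in $k$, and $A(k)$ has a corresponding eigenvector $u_k=v+O(|k|)$ in $L^2(\mathbb T)$.

By (5),
$$(A(k)-E)(v+ik\cdot\chi)=(k\cdot\nabla)(k\cdot\chi)+\tfrac12|k|^2v+O(|k|^3).$$
Taking the inner product with $u_k$ and using (6), we find
$$(E_n(k)-E)\,\big(1+O(|k|)\big)=\tfrac12\,k\cdot Qk+O(|k|^3).$$
Since $Q$ is symmetric, it is the Hessian of $E_n(k)$ at $0$. This completes the proof of the theorem. ∎
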